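# A Fully Abstract Categorical Model of a Quantum Circuit Description Language with Dynamic Lifting and Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a concrete categorical model of a Proto-Quipper language with boxed circuits, dynamic lifting, general recursion, recursive types, and types that depend on first-order data. The model is computationally adequate at every type, both for circuit generation and for circuit execution. This solves the problem, left open by Fu, Kishida, Ross and Selinger, of combining dynamic lifting with recursion, and with dependent types over first-order indices. We then prove that the model is fully abstract at every type, provided contexts can toss a coin, assert the value of a wire, and compare a boxed circuit with a constant. Morphisms are matrices whose entries are either formal sums of diagrams or completely positive maps, according to a level in $\{0,1,2\}$. Dynamic lifting is the monad that raises all levels to $2$.

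## 1 Introduction

A quantum program usually runs on two machines: a classical host assembles circuits, and a quantum co-processor executes them. Circuit description languages such as Quipper [9] are built around this division, and two of their operations depend on it. *Boxing* runs a function on the host alone and returns the gates that it would have emitted, as data that can be copied and inspected. *Dynamic lifting* asks the co-processor for the content of a classical wire, so that the rest of the circuit can depend on a measurement.

In practice these operations come together with recursion and with types that record the size of registers. The program of Eq. (1), whose syntax is explained in Section 2, turns a circuit generator $g$ into a repeat-until-success procedure on $n$ qubits.

$$
\begin{aligned}
\mathsf{rus}\;=\;&\Lambda n.\,\lambda g.\ \mathsf{let}\ C=\mathsf{box}\ g\ \mathsf{in}\ \mathsf{rec}\ f.\,\lambda q.\\
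&\quad\mathsf{let}\ \langle q,b\rangle=C\,q\ \mathsf{in}\ \mathsf{if}\ \mathsf{dyn}\ b\ \mathsf{then}\ q\ \mathsf{else}\ (\mathsf{force}\ f)\,q
\end{aligned}\tag{1}
$$

This program makes opposite demands on a model. The argument $g$ is boxed, so its meaning must remember gates. The result can only be executed, so its meaning should forget everything except a quantum operation. At higher types the two kinds of behaviour are nested inside each other.

Existing models cover parts of such a language. Rios and Selinger [20] model boxing. Lindenhovius, Mislove and Zamdzhiev [14] add recursion, with adequacy for the diagram-free fragment, and Fu, Kishida and Selinger [8] add dependent types. Sakayori, Colledan and Dal Lago [21] give adequate monadic models aimed at resource analysis.

Lee, Perrelle, Valiron and Xu [13] model dynamic lifting by a monad over a category of diagrams. They prove soundness for a terminating language whose boxed circuits are branching trees. Fu, Kishida, Ross and Selinger [6, 7] keep boxed circuits as ordinary circuits, and separate the two runtimes by a modality. They give a sound model of the resulting language, Proto-Quipper-Dyn, and state as an open problem how to add recursion or dependent types to its semantics [6, Conclusion]. The languages of [3, 22] have dynamic lifting, but are studied operationally. The models of [18, 19] treat measurement and recursion, but not circuits as inspectable data.

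Full abstraction is known for quantum lambda calculi, which have a single runtime and no boxing. Clairambault and de Visme [2] proved it for a game model and for the model of Pagani, Selinger and Valiron [16]. Tsukada and Asada [24] proved it for their model of Quantum FPC.

Our goal is a single model for all the features of Eq. (1), which identifies exactly those programs that no context can tell apart.

**Contributions.** We extend Proto-Quipper-Dyn with recursive types, hence general recursion, and with dependent sums and products over numbers, boxed circuits and other first-order data. We construct a model and prove two theorems.

- The model is *adequate* at all types, for both runtimes (Theorem 11). This result also applies to every sublanguage.
- The model is *fully abstract* at all types (Theorem 15). The separating contexts are finite programs. They use three operations that Proto-Quipper-Dyn does not require: a fair coin on the host, Quipper's assertive termination of a wire, and comparison of a boxed circuit with a constant.

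Matrices and symmetric powers come from weighted relational semantics [12, 16, 25]. Relating a circuit semantics to a physical one is the idea of [7]. Testing by power series is due to Ehrhard, Tasson and Pagani [5], and is also how quantum full abstraction has been proved [2, 24]. The new ingredients are the levels, an exponential that turns diagrams into classical data, and tests that postpone the observations which circuit-generating code is not allowed to make.

## 2 Syntax, Types and Operational Semantics

### 2.1 Circuits

The *wire types* are $w\in\{\mathsf{bit},\mathsf{qubit}\}$, and the *simple types* are $T,U::=I\mid w\mid T\otimes U$. We fix a countable set of gates. Each gate $g$ has lists of input and output wires, and a completely positive, trace-non-increasing map $J(g)$. States of bit wires are diagonal matrices.

A *circuit* is a finite acyclic graph of gates with ordered inputs and outputs, taken up to isomorphism. Circuits form the free symmetric monoidal category $\mathbf M$ on the gates, and $J$ extends to them.

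We assume that the gates include the Hadamard gate $\mathsf H$, the phase gate $\mathsf S$, and negation on bits. For both wire types and $b\in\{0,1\}$, they also include $\mathsf{init}_b:I\to w$ and $\mathsf{term}_b:w\to I$. The latter is assertive termination: $J(\mathsf{term}_b)(\rho)=\langle b|\rho|b\rangle$, and execution aborts if the assertion fails.

### 2.2 Syntax of the Terms

There are two modalities $\mathsf s<\mathsf d$. A *static* computation only generates circuits and can be boxed. A *dynamic* one may use dynamic lifting. They are called $1$ and $0$ in [6]. Types are the possibly infinite trees generated by

$$
A,B::=I\mid w\mid A\otimes B\mid A\multimap_\alpha B\mid {!A}\mid \textstyle\sum_{i\in Z}A_i\mid\prod_{i\in Z}A_i ,
$$

where $\alpha$ is a modality and $Z$ is a countable set. Infinite trees provide recursive types. We write $\underline Z$ for the data type $\sum_{i\in Z}I$, and $\underline i$ for its value $\mathsf{in}_i\,*$. In particular $\mathsf{bool}=\underline{\{0,1\}}$ and $\mathsf{Circ}(T,U)=\underline{\mathbf M(T,U)}$.

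Values and computations are the well-founded trees generated by

$$
\begin{aligned}
V,W::={}&x\mid *\mid\langle V,W\rangle\mid\lambda x.M\mid\mathsf{lift}\,M\mid\mathsf{in}_i\,V\mid\Lambda i.M_i\\
M,N::={}&V\mid\mathsf{let}\ x=M\ \mathsf{in}\ N\mid V\,W\mid\mathsf{force}\,V\mid V.i\\
\mid{}&\mathsf{let}\ *=V\ \mathsf{in}\ M\mid\mathsf{let}\ \langle x,y\rangle=V\ \mathsf{in}\ M\mid\mathsf{case}\ V\ \mathsf{of}\ (x.M_i)_i\\
\mid{}&C\,V\mid\mathsf{box}(C,\Delta.M)\mid\mathsf{dyn}\,V\mid\mathsf{sample}\,\mu\mid\mathsf{fail}.
\end{aligned}
$$

Here $(M_i)$ is a family indexed by some $Z$, $C$ is a circuit, and $\mu$ is a subprobability distribution on some $Z$. The letter $\Delta$ always denotes a context of variables of wire type.

The term $\mathsf{box}(C,\Delta.M)$ is a box under construction, like the channel constants of [13]. The circuit $C$ has been generated so far, and its outputs $\Delta$ are bound in $M$. The usual $\mathsf{box}\,V$ abbreviates $\mathsf{box}(\mathrm{id},\Delta.\ \mathsf{let}\ f=\mathsf{force}\,V\ \mathsf{in}\ f\,W)$, where $W$ is the tuple of the wires $\Delta$.

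Families are our presentation of dependency. In a program text, a family is written with a variable $i$ that may occur in types and, through arbitrary functions, in constants. As in Dependent ML [26], a judgment with such variables stands for all its instances. Application of boxed circuits, gate counts and equality tests are all instances of $\mathsf{case}$. Together with $\mathsf{sample}$, it also expresses QWIRE's operation $\mathsf{run}$ [17].

We call a term *finite* if each of its families has only finitely many members other than $\mathsf{fail}$, and the only distribution it samples is the fair coin.

### 2.3 Type System

The letter $\Phi$ denotes a context of variables of $!$-type. In $\Gamma,\Gamma'$ the two parts may share only such variables. Values are typed by the rules

$$
\frac{}{\Phi,x{:}A\vdash x:A}\qquad
\frac{}{\Phi\vdash *:I}\qquad
\frac{\Gamma\vdash V:A\quad\Gamma'\vdash W:B}{\Gamma,\Gamma'\vdash\langle V,W\rangle:A\otimes B}\qquad
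\frac{\Gamma,x{:}A\vdash_\alpha M:B}{\Gamma\vdash\lambda x.M:A\multimap_\alpha B}
$$

$$
\frac{\Phi\vdash_{\mathsf s}M:A}{\Phi\vdash\mathsf{lift}\,M:{!A}}\qquad
\frac{\Gamma\vdash V:A_j}{\Gamma\vdash\mathsf{in}_jV:\sum_iA_i}\qquad
\frac{(\Gamma\vdash_{\mathsf s}M_i:A_i)_i}{\Gamma\vdash\Lambda i.M_i:\prod_iA_i}
$$

and computations by the rules

$$
\frac{\Gamma\vdash V:A}{\Gamma\vdash_\alpha V:A}\qquad
\frac{\Gamma\vdash_\alpha M:A\quad\Gamma',x{:}A\vdash_\alpha N:B}{\Gamma,\Gamma'\vdash_\alpha\mathsf{let}\ x=M\ \mathsf{in}\ N:B}\qquad
\frac{\Gamma\vdash V:A\multimap_\beta B\quad\Gamma'\vdash W:A\quad\beta\le\alpha}{\Gamma,\Gamma'\vdash_\alpha V\,W:B}
$$

$$
\frac{\Gamma\vdash V:{!A}}{\Gamma\vdash_\alpha\mathsf{force}\,V:A}\qquad
\frac{\Gamma\vdash V:\prod_iA_i}{\Gamma\vdash_\alpha V.j:A_j}\qquad
\frac{\Gamma\vdash V:\sum_iA_i\quad(\Gamma',x{:}A_i\vdash_\alpha M_i:B)_i}{\Gamma,\Gamma'\vdash_\alpha\mathsf{case}\ V\ \mathsf{of}\ (x.M_i)_i:B}
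$$

$$
\frac{\Gamma\vdash V:I\quad\Gamma'\vdash_\alpha M:B}{\Gamma,\Gamma'\vdash_\alpha\mathsf{let}\ *=V\ \mathsf{in}\ M:B}\qquad
\frac{\Gamma\vdash V:A\otimes A'\quad\Gamma',x{:}A,y{:}A'\vdash_\alpha M:B}{\Gamma,\Gamma'\vdash_\alpha\mathsf{let}\ \langle x,y\rangle=V\ \mathsf{in}\ M:B}
$$

$$
\frac{C\in\mathbf M(T,U)\quad\Gamma\vdash V:T}{\Gamma\vdash_\alpha C\,V:U}\qquad
\frac{C\in\mathbf M(T,\Delta)\quad\Phi,\Delta\vdash_{\mathsf s}M:U}{\Phi\vdash_\alpha\mathsf{box}(C,\Delta.M):\mathsf{Circ}(T,U)}
$$

$$
\frac{\Gamma\vdash V:\mathsf{bit}}{\Gamma\vdash_{\mathsf d}\mathsf{dyn}\,V:\mathsf{bool}}\qquad
\frac{}{\Phi\vdash_\alpha\mathsf{sample}\,\mu:\underline Z}\qquad
\frac{}{\Gamma\vdash_\alpha\mathsf{fail}:A}
$$

Terms carry enough annotations for a judgment to determine its derivation. Every static term is also a dynamic term.

Proto-Quipper-Dyn translates into this language by naming intermediate results with $\mathsf{let}$. Its type $!_0A$ becomes $!(I\multimap_{\mathsf d}A)$. Its other duplicable data are copied after pattern matching.

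**Example 1.** Recursion is definable. Given $\Phi,f{:}{!A}\vdash_{\mathsf s}M:A$, let $R$ be the infinite type with $R={!(R\multimap_{\mathsf s}A)}$. Put

$$u(r)=\mathsf{let}\ g=\mathsf{force}\,r\ \mathsf{in}\ g\,r,\qquad \mathsf{rec}\,f.M=u\big(\mathsf{lift}\,\lambda r.\,M[\mathsf{lift}\,u(r)/f]\big).$$

With $Q_n=\mathsf{qubit}^{\otimes n}$, and with the first $\mathsf{let}$ read as a $\mathsf{case}$, the program of Eq. (1) has type

$$\textstyle\prod_{n\in\mathbb N}\big({!(Q_n\multimap_{\mathsf s}Q_n\otimes\mathsf{bit})}\multimap_{\mathsf s}(Q_n\multimap_{\mathsf d}Q_n)\big).$$

### 2.4 Operational Semantics

We evaluate terms $\Delta\vdash_\alpha M:A$, whose free variables are wires. A value $\Delta\vdash V:T$ of simple type lists each wire once, so we may also read it as a permutation circuit $V:\Delta\to T$.

A transition $M\xrightarrow{p,E}M'$ has a weight $p$ and emits a circuit $E$. The following transitions have weight $1$ and emit the identity:

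$$
\begin{gathered}
\mathsf{let}\ x=V\ \mathsf{in}\ N\to N[V/x]\qquad(\lambda x.M)\,V\to M[V/x]\qquad\mathsf{force}\,(\mathsf{lift}\,M)\to M\\
(\Lambda i.M_i).j\to M_j\qquad\mathsf{let}\ *=*\ \mathsf{in}\ M\to M\qquad\mathsf{let}\ \langle x,y\rangle=\langle V,W\rangle\ \mathsf{in}\ M\to M[V/x,W/y]\\
\mathsf{case}\ \mathsf{in}_jV\ \mathsf{of}\ (x.M_i)_i\to M_j[V/x]\qquad\mathsf{box}(C,\Delta.V)\to\underline{V\circ C}.
\end{gathered}
$$

The remaining rules are as follows. Here $W$ is a tuple of fresh wires, whose choice we ignore, and $b$ ranges over $\{0,1\}$.

$$
C\,V\xrightarrow{1,\ W^{-1}\circ C\circ V}W\qquad
\mathsf{dyn}\,x\xrightarrow{1,\ \mathsf{term}_b}\underline b\qquad
\mathsf{sample}\,\mu\xrightarrow{\mu(i),\ \mathrm{id}}\underline i
$$

$$
\frac{M\xrightarrow{p,E}M'}{\mathsf{let}\ x=M\ \mathsf{in}\ N\xrightarrow{p,\ E\otimes\mathrm{id}}\mathsf{let}\ x=M'\ \mathsf{in}\ N}\qquad
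\frac{M\xrightarrow{p,E}M'}{\mathsf{box}(C,\Delta.M)\xrightarrow{p,\ \mathrm{id}}\mathsf{box}(E\circ C,\Delta'.M')}
$$

A *run* $r:M\Rightarrow V$ is a finite sequence of transitions ending in a value. We write $p_r$ for the product of its weights and $C_r$ for the composite of its circuits.

These rules describe both runtimes. At generation time, a static term produces $C_r$ with probability $p_r$. At execution time, a transition sends the unnormalised state $\rho$ of the co-processor to $p\,J(E)(\rho)$. The two transitions of $\mathsf{dyn}$ then follow the Born rule.

### 2.5 Type Safety

**Lemma 2.** *Let $\Delta\vdash_\alpha M:A$.*

1. *If $M\xrightarrow{p,E}M'$, then $E:\Delta\to\Delta'$ and $\Delta'\vdash_\alpha M':A$ for some $\Delta'$.*
2. *The term $M$ is a value, or $\mathsf{fail}$, or the left side of an axiom, or a $\mathsf{let}\ x$ or $\mathsf{box}$ whose first subterm is not a value.*
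3. *Summing over the transitions of $M$, we have $\sum p\operatorname{tr}J(E)(\rho)\le\operatorname{tr}\rho$. If $\alpha=\mathsf s$, then also $\sum p\le1$.*

*Proof.* By induction on $M$. For (1), substitution preserves typing, because a value of $!$-type has only variables of $!$-type. For (2), a value in context $\Delta$ is a wire or an introduction form of its type. For (3), the maps $J(\mathsf{term}_0)$ and $J(\mathsf{term}_1)$ add up to the trace, and a static term has no $\mathsf{dyn}$ in evaluation position. ∎

**Definition 3.** A *program* is a closed term $\vdash_{\mathsf d}M:I$. Its probability of termination is $\Pr(M)=\sum_{r:M\Rightarrow *}p_rJ(C_r)$, which lies in $[0,1]$ by Lemma 2. Two terms $\Gamma\vdash_\alpha M,N:A$ are *contextually equivalent* if $\Pr(\mathcal C[M])=\Pr(\mathcal C[N])$ for every context $\mathcal C$ that turns terms of this typing into programs.

## 3 Categorical Semantics

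**Our proposal.** We start from a category of diagrams and a category of completely positive maps (Section 3.1). We combine them into one category of matrices (Section 3.2). On it we define a monad for dynamic lifting (Section 3.3) and an exponential that supports boxing (Section 3.4). Associators and unitors are left implicit.

### 3.1 Categories of Diagrams and of Quantum Operations

A *diagram* is like a circuit, except that wires may bend and form cycles. Diagrams form the free compact closed category $\mathbf K$ on the gates [11, 23]. A *shape* is a formula $X,Y::=I\mid w\mid X\otimes Y\mid X\multimap Y$, read in $\mathbf K$ with $X\multimap Y=X^*\otimes Y$. The occurrences of wire types in $X$ are its *ports*.

Let $\mathbf L$ be the category whose objects are shapes and whose morphisms form the least class of diagrams that

- contains the circuits, the symmetric monoidal isomorphisms and the evaluation maps, and
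- is closed under composition, tensor and currying.

It is symmetric monoidal closed, and its hom-sets are countable.

Choose for each port of $X$ a circuit $I\to w$ and a circuit $w\to I$. These choices extend to morphisms $p_X:I\to X$ and $c_X:X\to I$ of $\mathbf L$. We take tensors at $\otimes$, identities at $I$, and

$$p_{X\multimap Y}=\mathrm{curry}(p_Y\circ c_X),\qquad c_{X\multimap Y}=c_Y\circ\mathrm{ev}\circ(\mathrm{id}\otimes p_X).$$

We call such morphisms *local*. As diagrams they are juxtapositions, with one circuit at each port. The next two lemmas are proved in Appendix A.

**Lemma 4.** *For simple types, $\mathbf L(T,U)=\mathbf M(T,U)$.*

**Lemma 5.** *For each $D\in\mathbf L(I,X)$ there is a local $c:X\to I$ such that, for all $D'\in\mathbf L(I,X)$, the equation $c\circ D'=c\circ D$ implies $D'=D$.*

On the physical side we need completely positive maps with all countable sums, as in [16]. A countable family of linear maps $K_r:\mathcal H\to\mathcal H'$ between finite-dimensional Hilbert spaces determines a function

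$$L\mapsto\textstyle\sum_r|\operatorname{tr}(L^\dagger K_r)|^2\in[0,\infty]$$

on linear maps $L:\mathcal H\to\mathcal H'$. Take these functions as morphisms $\mathcal H\to\mathcal H'$.

Composition, tensor and countable sums are given by pairwise products, pairwise tensors and disjoint unions of families. They do not depend on the families chosen: each value of a composite or tensor is a sum of values of either factor. When $\sum_r\|K_r\|^2<\infty$, the function is the quadratic form of the Choi matrix of $\rho\mapsto\sum_rK_r\rho K_r^\dagger$. So ordinary completely positive maps are included. The compact closed structure is inherited from linear maps.

Let $\mathbf Q$ be the result of splitting idempotents in this category. It is compact closed, it has countable sums over which composition and tensor distribute, and $\mathbf Q(I,I)=[0,\infty]$. Send $\mathsf{qubit}$ to $\mathbb C^2$, and $\mathsf{bit}$ to $\mathbb C^2$ with the dephasing idempotent. By freeness of $\mathbf K$, the map $J$ extends to a symmetric monoidal functor $\mathbf L\to\mathbf Q$ with $J(X\multimap Y)=(JX)^*\otimes JY$.

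### 3.2 Biproduct Completion with Levels

**Definition 6.** An object $A$ of the category $\mathbf V$ is a countable set of *points*. Each point $a$ has a *level* $\ell(a)\in\{0,1,2\}$ and a *space* $\langle a\rangle$ in $\mathbf Q$. A point of level $0$ also has a shape $X_a$, and then $\langle a\rangle=JX_a$.

A morphism $f:A\to B$ is a matrix whose entry $f_{ab}$ is

- zero, if $\ell(a)>\ell(b)$;
- a formal sum $\sum_Dr_D\,D$, with $D\in\mathbf L(X_a,X_b)$ and $r_D\in[0,\infty]$, if $\ell(a)=\ell(b)=0$;
- an element of $\mathbf Q(\langle a\rangle,\langle b\rangle)$, in the remaining cases.

Composition is $(g\circ f)_{ac}=\sum_bg_{bc}\circ f_{ab}$. If $\ell(c)=0$, only points of level $0$ contribute, and the sum is formal. Otherwise we first apply $J$, extended linearly, to every formal sum.

The category $\mathbf V$ has the following structure.

- The unit $I$ has one point $*$, of level $0$ and shape $I$.
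- The tensor $A\otimes B$ has the points $(a,b)$, of level $\max(\ell(a),\ell(b))$. Shapes, spaces and entries are tensored, with $J$ applied when the target has positive level.
- Disjoint unions $\bigoplus_iA_i$ are countable biproducts, and $\otimes$ distributes over them.
- The object $A\multimap B$ has the points $(a,b)$ **such that $\ell(a)\le\ell(b)$**. Such a point has level $\ell(b)$ and space $\langle a\rangle^*\otimes\langle b\rangle$. At level $0$ it has shape $X_a\multimap X_b$.

**Lemma 7.** *The category $\mathbf V$ is symmetric monoidal closed.*

*Proof.* Each symmetric monoidal equation is checked one entry at a time. If the target has level $0$, it is an equation of $\mathbf L$ extended linearly. Otherwise it is an equation of $\mathbf Q$, since $J$ preserves composition, tensor and sums.

For closure, $\max(\ell(c),\ell(a))\le\ell(b)$ holds exactly when $(a,b)$ is a point of $A\multimap B$ and $\ell(c)\le\ell(a,b)$. Hence matrices $C\otimes A\to B$ and $C\to(A\multimap B)$ have the same permitted positions. Currying each entry, in $\mathbf L$ or in $\mathbf Q$, is a bijection natural in $C$. ∎

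### 3.3 Monad for Dynamic Lifting

Let $FA$ have the points and spaces of $A$, with every level set to $2$. Then $\mathbf V(A,FB)$ is the set of all matrices with entries in $\mathbf Q$. These matrices form a symmetric monoidal category $\mathbf V_F$ with countable biproducts.

Applying $J$ to entries gives a functor $J:\mathbf V\to\mathbf V_F$. It is the identity on objects, preserves tensors and biproducts, and has $F$ as right adjoint. Thus $F$ is a commutative monad with Kleisli category $\mathbf V_F$, and

$$\mathbf V_F(C\otimes A,B)\cong\mathbf V(C,A\multimap FB).$$

Dynamic lifting is the matrix $\delta:\mathsf{bit}\to I\oplus I$ of $\mathbf V_F$ whose two entries are $J(\mathsf{term}_0)$ and $J(\mathsf{term}_1)$.

### 3.4 Duplication and Boxing

An object is *flat* if its levels are at most $1$ and its points of level $0$ have shape $I$. Let $\mathbf V_\flat$ be the subcategory of flat objects and of matrices whose formal sums are multiples of the empty diagram. It is closed under tensors and biproducts.

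For any object $A$, the flat object $\flat A$ has two kinds of points:

- pairs $(a,D)$ with $\ell(a)=0$ and $D\in\mathbf L(I,X_a)$, which have level $0$;
- points $a$ with $\ell(a)>0$, which now have level $1$ and keep their space.

Let $\varepsilon:\flat A\to A$ have entry $D$ from $(a,D)$ to $a$, the identity from $a$ to $a$, and zero elsewhere.

If $G$ is flat, every $f:G\to A$ equals $\varepsilon\circ f^\flat$ for a unique $f^\flat$ in $\mathbf V_\flat$. The entry of $f^\flat$ at $(g,(a,D))$ is the coefficient of $D$ in $f_{ga}$, and its entry at $(g,a)$ is $f_{ga}$. So $\flat$ is right adjoint to the inclusion, and $f\mapsto f^\flat$ is linear. By Lemma 4,

$$\flat(T\multimap U)\cong\textstyle\bigoplus_{C\in\mathbf M(T,U)}I.\tag{2}$$

Next let $G$ be flat. The points of $\mathrm{Sym}^nG$ are the multisets $m=[z_1,\dots,z_n]$ of points of $G$, each with a fixed enumeration. The level of $m$ is the largest level of a member, or $0$ if $n=0$. Its space is the part of $\langle z_1\rangle\otimes\dots\otimes\langle z_n\rangle$ obtained by averaging over the permutations $\pi$ with $z_{\pi(j)}=z_j$ for all $j$. At level $0$ its shape is $I$.

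Let $\iota_n:\mathrm{Sym}^nG\to G^{\otimes n}$ send $m$ to each of its enumerations, by the inclusion followed by a corresponding permutation. This map splits the average of the $n!$ symmetries of $G^{\otimes n}$. It is therefore their equaliser, and this equaliser is preserved by tensoring.

We use the following known fact [12, 15]. In a symmetric monoidal category with countable biproducts preserved by the tensor, if such equalisers exist and are preserved by the tensor, then $\mathrm{Sym}\,G=\bigoplus_n\mathrm{Sym}^nG$ is the cofree commutative comonoid on $G$.

Concretely, let $\mathrm{der}$ be the projection on $\mathrm{Sym}^1G=G$, and write $\mathrm{copy}^n$ for $n$-fold comultiplication. For each commutative comonoid $\Phi$ of $\mathbf V_\flat$ and each $f:\Phi\to G$ in $\mathbf V_\flat$, there is a unique comonoid morphism $f^\dagger:\Phi\to\mathrm{Sym}\,G$ with $\mathrm{der}\circ f^\dagger=f$. It is determined by

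$$\iota_n\circ\mathrm{pr}_n\circ f^\dagger=f^{\otimes n}\circ\mathrm{copy}^n.\tag{3}$$

We put $!A=\mathrm{Sym}(\flat A)$ and $\mathrm{force}=\varepsilon\circ\mathrm{der}:{!A}\to A$. This makes $\mathbf V$ a linear/non-linear model [1].

### 3.5 Interpreting Typed Terms

A wire type $w$ denotes one point of level $0$ and shape $w$. The types $I$, $A\otimes B$ and $!A$ use the structure above, and both $\sum$ and $\prod$ denote $\bigoplus$. The types $A\multimap_{\mathsf s}B$ and $A\multimap_{\mathsf d}B$ denote $A\multimap B$ and $A\multimap FB$.

Each of these operations builds a point, with its level, space and shape, from finitely many points of its arguments. We read the clauses as a simultaneous *inductive* definition of the points of all types. It assigns countably many points to each type, even an infinite one, and satisfies the clauses exactly. From now on we identify a type with its object.

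**Remark 8.** A point describes one way of using a value. At level $0$ no dynamic function is called, so the use can take place inside a box, where gates are visible. At level $1$ dynamic functions are called only through duplicable values. At level $2$ there is no restriction.

Static code cannot call a dynamic function. It can only pass that task to a closure that it returns, and a duplicable closure cannot capture a linear variable. This is the meaning of the condition $\ell(a)\le\ell(b)$. For example, the type $(I\multimap_{\mathsf d}I)\multimap_{\mathsf s}{!(I\multimap_{\mathsf d}I)}$ has no points.

Values and static terms denote morphisms $\Gamma\to A$ of $\mathbf V$. Dynamic terms denote morphisms of $\mathbf V_F$. Variables, $\mathsf{let}$, units, pairs and functions are interpreted by the monoidal and closed structure. Sharing and weakening use the comonoids, and $\sum$ and $\prod$ use the biproducts. The other clauses are

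$$
\begin{aligned}
[\![\mathsf{lift}\,M]\!]&=([\![M]\!]^\flat)^\dagger, &
[\![\mathsf{force}\,V]\!]&=\mathrm{force}\circ[\![V]\!],\\
[\![C\,V]\!]&=C\circ[\![V]\!], &
[\![\mathsf{box}(C,\Delta.M)]\!]&=\mathrm{curry}\big([\![M]\!]\circ(\mathrm{id}\otimes C)\big)^\flat,\\
[\![\mathsf{dyn}\,V]\!]&=\delta\circ J[\![V]\!], &
[\![\mathsf{sample}\,\mu]\!]&=\textstyle\sum_i\mu(i)\,[\![\underline i]\!],\qquad[\![\mathsf{fail}]\!]=0.
\end{aligned}
$$

The clause for $\mathsf{box}$ uses Eq. (2). In modality $\mathsf d$, we apply $J$ to the ingredients that lie in $\mathbf V$. By induction, the dynamic denotation of a static term is the image under $J$ of its static denotation.

**Lemma 9 (Substitution).** *Up to the sharing of $!$-variables, $[\![M[V/x]]\!]=[\![M]\!]\circ(\mathrm{id}\otimes[\![V]\!])$.*

*Proof.* By induction on $M$, using naturality of each clause. Only variables of $!$-type are shared, dropped, or free in a $\mathsf{lift}$ or a $\mathsf{box}$. A value of $!$-type is a variable or a $\mathsf{lift}$, so it denotes a comonoid morphism $h$ of $\mathbf V_\flat$. Such an $h$ commutes with copying and dropping. The two universal properties give $(f\circ h)^\flat=f^\flat\circ h$ and $(g\circ h)^\dagger=g^\dagger\circ h$. ∎

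**Remark 10 (Indeterminates).** All of Sections 3.2–3.5 remains valid if entries are replaced by formal power series, in commuting indeterminates, whose coefficients are entries. We used only composition, tensor and countable sums of entries, and the extraction of the coefficient of a diagram. The weights in $\mathsf{sample}$ may then be indeterminates. Substituting numbers from $[0,1]$ for the indeterminates commutes with these operations, and hence with the interpretation.

**Theorem 11 (Adequacy).** *For every $\Delta\vdash_\alpha M:A$,*

$$[\![M]\!]=\sum_{r:M\Rightarrow V}p_r\,[\![V]\!]\circ C_r .$$

*The equation holds in $\mathbf V$ if $\alpha=\mathsf s$. If $\alpha=\mathsf d$, it holds in $\mathbf V_F$ with $J$ applied on the right. In particular, $[\![M]\!]=\Pr(M)$ for every program.*

*Proof.* We count steps in the model, in the spirit of [4, 12]. Let $t$ be an indeterminate. Define $[\![-]\!]_t$ like $[\![-]\!]$, but multiply by $t$ the clause of every computation that is not a value. Lemma 9 holds for $[\![-]\!]_t$ with the same proof. We claim that, if $M$ is not a value,

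$$[\![M]\!]_t=t\sum_{M\xrightarrow{p,E}M'}p\,[\![M']\!]_t\circ E.\tag{4}$$

We argue by induction on $M$, following Lemma 2(2).

- For $C\,V$, $\mathsf{dyn}$, $\mathsf{sample}$ and $\mathsf{fail}$, Eq. (4) is the definition.
- For $\mathsf{box}(C,\Delta.V)$, the morphism $[\![V]\!]_t\circ C$ is the single circuit $V\circ C$. Its transpose is the corresponding point of $\mathsf{Circ}(T,U)$.
- For the other axioms, use Lemma 9, the equations for currying and biproducts, and $\mathrm{force}\circ(f^\flat)^\dagger=f$.
- For the two congruence rules, the clauses for $\mathsf{let}$ and $\mathsf{box}$ are linear in the denotation of the subterm being reduced. Insert the induction hypothesis. The circuit $E$ becomes $E\otimes\mathrm{id}$ in the first case, and is composed with $C$ in the second.

Applying Eq. (4) $n$ times expresses $[\![M]\!]_t$ as the sum of $t^{|r|}p_r[\![V]\!]_t\circ C_r$ over the runs of length $|r|<n$, plus a multiple of $t^n$. Comparing coefficients for all $n$ gives

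$$[\![M]\!]_t=\sum_{r:M\Rightarrow V}t^{|r|}p_r\,[\![V]\!]_t\circ C_r.$$

Now substitute $t=1$. ∎

For example, consider the $n$-th component of $[\![\mathsf{rus}]\!]$. Its only non-zero entries are at the singleton multisets $[C]$ of circuits. The entry at $[C]$ is $\sum_kE_1\circ E_0^k$, where $E_b=J((\mathrm{id}\otimes\mathsf{term}_b)\circ C)$.

## 4 Full Abstraction

We show that contexts can read every entry of a denotation.

### 4.1 Realisable Morphisms

A *test term* is like a finite term, but it may also contain choices $\xi_1\cdot M_1+\dots+\xi_n\cdot M_n$, where the $\xi_j$ are distinct indeterminates. Such a choice samples $j$ with weight $\xi_j$ and continues with $M_j$. The *top coefficient* of a test term is the coefficient, in its denotation, of the product of all the indeterminates that occur in it.

A morphism $f$ of $\mathbf V$ between types is *realisable* if some static test term has top coefficient $cf$, with $0<c<\infty$. For morphisms of $\mathbf V_F$ we use dynamic test terms.

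When two terms have disjoint indeterminates, their top coefficients compose and tensor. So, after renaming indeterminates, realisable morphisms are closed under composition and tensor. By linearity they are also closed under currying, under $J$, and under boxing.

They include the structural maps, evaluation, copying, dropping and $\mathrm{force}$. They include the injections and projections of both $\sum$ and $\prod$, using $\mathsf{fail}$ in the other branches. They also include every morphism of $\mathbf L$, when shapes are read as types with static arrows.

**Lemma 12.** *Let $\Phi$ be a context of $!$-types, and let $f_1,\dots,f_n:\Phi\to A$ be realisable in $\mathbf V$. Let $[f_1,\dots,f_n]:\Phi\to{!A}$ be the morphism that vanishes outside $\mathrm{Sym}^n$ and satisfies*

$$\iota_n\circ\mathrm{pr}_n\circ[f_1,\dots,f_n]=\sum_{\pi\in S_n}(f^\flat_{\pi(1)}\otimes\dots\otimes f^\flat_{\pi(n)})\circ\mathrm{copy}^n .$$

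*Then $[f_1,\dots,f_n]$ is realisable.*

*Proof.* Take $\mathsf{lift}(\xi_1\cdot M_1+\dots+\xi_n\cdot M_n)$, where $M_j$ realises $f_j$ and all indeterminates are distinct. For $n=0$ take $\mathsf{lift}\,\mathsf{fail}$. By Eq. (3), the component in $\mathrm{Sym}^k$ is homogeneous of degree $k$ in $\xi_1,\dots,\xi_n$. So the product $\xi_1\cdots\xi_n$ occurs only for $k=n$, in the summands that use each $M_j$ exactly once. In these summands the top coefficients of the $M_j$ multiply. ∎

Static code must postpone its dynamic observations. It stores them in values of the *hook* types

$$H_0=I,\qquad H_2=(I\multimap_{\mathsf d}I),\qquad H_1={!H_2}.$$

Their distinguished points are $h_0=*$, $h_2=(*,*)$ and $h_1=[h_2]$. The point $h_\ell$ has level $\ell$ and space $I$.

**Lemma 13.** *The following matrices are realisable. Each has entry $1$ at the distinguished points and zero elsewhere.*

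1. *$\mathrm{run}:H_\ell\to I$, in $\mathbf V_F$.*
2. *$\mathrm{join}:H_{\ell_1}\otimes\dots\otimes H_{\ell_n}\to H_\ell$, in $\mathbf V$, whenever $n\ge0$ and all $\ell_j\le\ell$.*
3. *$\mathrm{split}:H_{\max(\ell,\ell')}\to H_\ell\otimes H_{\ell'}$, in $\mathbf V$.*

*Proof.* (1) For $\ell=0,2,1$, use the terms $k$, $k\,*$ and $(\mathsf{force}\,k)\,*$ respectively.

(2) For $\ell=0$ this is a unit isomorphism. For $\ell=2$, curry a tensor of $\mathrm{run}$ maps. For $\ell=1$, first eliminate the factors $H_0$. The remaining factors are $!$-types, so we can take $[j]$, where $j$ is their join into $H_2$.

(3) Tensor a unary join with a nullary one. ∎

### 4.2 Probing a Point

For a point $a$ of a type, the space $\langle a\rangle$ is by construction a tensor product of copies of $\mathbb C^2$, together with an idempotent $e_a$. Each copy comes from a bit or qubit port, and $e_a$ absorbs dephasing at the bit ports.

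A *basic vector* $v$ is a tensor product with one of the six Pauli eigenvectors at each qubit port, and $|0\rangle$ or $|1\rangle$ at each bit port. It gives a *basic state* $e_a\circ|v\rangle\langle v|:I\to\langle a\rangle$ and a *basic effect* $\langle v|-|v\rangle\circ e_a:\langle a\rangle\to I$.

Basic states and effects decompose along the structure of the point.

- At a point $(a,b)$ of a tensor type, they are tensors of basic ones.
- At a point $(a,b)$ of a function type, they have the forms $\mathrm{curry}(\sigma_b\circ\tau_a)$ and $\tau_b\circ\mathrm{ev}\circ(\mathrm{id}\otimes\sigma_a)$, with $\sigma$ a basic state and $\tau$ a basic effect. This holds because the Pauli eigenvectors are closed under conjugation.
- At a multiset, they are averages, respectively restrictions, of tensors of basic ones.

At level $0$ they are images under $J$ of local morphisms built from $\mathsf{init}_b$, $\mathsf{term}_b$, $\mathsf H$ and $\mathsf S$.

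**Lemma 14.** *Let $a$ be a point of level $\ell$ of a type $A$.*

1. *If $\ell=0$, the injection $\mathrm{in}_a:X_a\to A$ and the projection $\mathrm{out}_a:A\to X_a$ are realisable in $\mathbf V$.*
2. *For each basic state $\sigma$ of $a$, there is a realisable $\mathrm{put}_a:H_\ell\to A$ in $\mathbf V$ whose only non-zero entry is at $(h_\ell,a)$, with physical value $\sigma$. For each basic effect $\tau$, there is a realisable $\mathrm{get}_a:A\to H_\ell$ in $\mathbf V$ whose only non-zero entry is at $(a,h_\ell)$, with physical value $\tau$.*

*Proof.* We prove both parts together by induction on the point, which is well founded even when the type is infinite. At level $0$, part (2) follows from part (1), by composing with local morphisms.

At subpoints, we use the maps $\mathrm{put}$ and $\mathrm{get}$ for the factors of $\sigma$ or $\tau$ given by the decomposition above. We abbreviate

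$$\mathrm{put}_a^\circ=\mathrm{put}_a\circ\mathrm{join}:I\to A\ \text{ in }\mathbf V,\qquad\mathrm{get}_a^\circ=\mathrm{run}\circ J(\mathrm{get}_a):A\to I\ \text{ in }\mathbf V_F .$$

*Base types, sums and products.* For $I$ and $w$, take identities in (1). For $\sum$ and $\prod$, compose with an injection or a projection.

*Tensors.* At level $0$, take $\mathrm{in}_a\otimes\mathrm{in}_b$ and $\mathrm{out}_a\otimes\mathrm{out}_b$. At positive level, take

$$\mathrm{put}_{(a,b)}=(\mathrm{put}_a\otimes\mathrm{put}_b)\circ\mathrm{split},\qquad\mathrm{get}_{(a,b)}=\mathrm{join}\circ(\mathrm{get}_a\otimes\mathrm{get}_b).$$

*Static functions.* At level $0$, both $a$ and $b$ have level $0$. Take $\mathrm{in}_{(a,b)}=\mathrm{out}_a\multimap\mathrm{in}_b$ and $\mathrm{out}_{(a,b)}=\mathrm{in}_a\multimap\mathrm{out}_b$. At level $\ell=\ell(b)>0$, take

$$\mathrm{put}_{(a,b)}=\mathrm{curry}\big(\mathrm{put}_b\circ\mathrm{join}\circ(\mathrm{id}_{H_\ell}\otimes\mathrm{get}_a)\big),\qquad
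\mathrm{get}_{(a,b)}=\mathrm{get}_b\circ\mathrm{ev}\circ(\mathrm{id}\otimes\mathrm{put}^\circ_a).$$

The join $H_\ell\otimes H_{\ell(a)}\to H_\ell$ is available precisely because $\ell(a)\le\ell(b)$.

*Dynamic functions.* The level is $2$. Take

$$\mathrm{put}_{(a,b)}=\mathrm{curry}\big(\mathrm{run}\otimes(J(\mathrm{put}^\circ_b)\circ\mathrm{get}^\circ_a)\big),\qquad
\mathrm{get}_{(a,b)}=\mathrm{curry}\big(\mathrm{get}^\circ_b\circ\mathrm{ev}\circ(\mathrm{id}\otimes J(\mathrm{put}^\circ_a))\big).$$

The second currying lands in $I\multimap_{\mathsf d}I=H_2$. In each case so far, multiplying the matrices leaves exactly the required entry.

*Exponentials.* Let $m=[z_1,\dots,z_n]$ be a point of $!A$, of level $\ell\le1$. Let $\sigma_j$ and $\tau_j$ be the factors of $\sigma$ and $\tau$. They equal $1$ when $z_j$ has level $0$. If $\ell=0$, the two maps built below have as entry a positive multiple of the empty diagram, so they also prove (1).

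We first build $\mathrm{put}_m$. Regard $H_\ell$ as a context of $!$-types, which is empty if $\ell=0$. Define $f_j:H_\ell\to A$ as follows.

- If $z_j=(a,D)$, let $f_j=\mathrm{in}_a\circ D\circ\mathrm{drop}$. This is realisable because $D$ is in $\mathbf L$.
- If $z_j=a$ has positive level, let $f_j=\mathrm{put}_a^\circ\circ\mathrm{drop}$, except for the first such $j$. For that one, let $f_j=\mathrm{put}_a\circ\mathrm{join}$, using the unary join $H_1\to H_{\ell(a)}$.

Each $f_j^\flat$ has a single entry $\sigma_j$, with target $z_j$. If $\ell=0$, all the $f_j$ factor through $\mathrm{drop}$. If $\ell=1$, exactly one does not, and it is supported at $h_1$. By the counit law, $[f_1,\dots,f_n]$ is supported at $(h_\ell,m)$.

Its entry is the sum of the permutations of $\sigma_1\otimes\dots\otimes\sigma_n$ that preserve the enumeration. This is a positive multiple of $\sigma$, and Lemma 12 applies.

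We now build $\mathrm{get}_m$. For each $j$ we need a realisable $g_j:{!A}\to H_{\ell(z_j)}$ whose only entry is $\tau_j$, from $[z_j]$ to the distinguished point.

- If $z_j=a$ has positive level, the map $\mathrm{curry}(\mathrm{get}^\circ_a\circ J(\mathrm{force})):{!A}\to H_2$ has the single entry $\tau_j$ at $([a],h_2)$. Let $g_j$ be the result of applying Lemma 12 to it, with $n=1$.
- If $z_j=(a,D)$, take $c$ from Lemma 5. The map $c\circ\mathrm{out}_a\circ\mathrm{force}:{!A}\to I$ has entry $c\circ D'$ at each $[(a,D')]$, and no other entry. Boxing it gives a map $!A\to\mathsf{Circ}(I,I)$ with entry $1$ from $[(a,D')]$ to the circuit $c\circ D'$. Let $g_j$ be this map followed by the projection on the circuit $c\circ D$. By Lemma 5, only $D'=D$ survives.

Put $\mathrm{get}_m=\mathrm{join}\circ(g_1\otimes\dots\otimes g_n)\circ\mathrm{copy}^n$. Each $g_j$ factors through $\mathrm{der}$, and Eq. (3) gives $\mathrm{der}^{\otimes n}\circ\mathrm{copy}^n=\iota_n\circ\mathrm{pr}_n$. So the only entry is at $(m,h_\ell)$. It is the restriction of $\tau_1\otimes\dots\otimes\tau_n$ to $\langle m\rangle$, which is $\tau$. ∎

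### 4.3 The Main Theorem

**Theorem 15 (Full abstraction).** *For all terms $\Gamma\vdash_\alpha M,N:A$, the following are equivalent.*

1. *$[\![M]\!]=[\![N]\!]$.*
2. *$M$ and $N$ are contextually equivalent.*
3. *$\Pr(\mathcal C[M])=\Pr(\mathcal C[N])$ for every finite context $\mathcal C$.*

*Proof.* The interpretation is compositional, so (1) implies (2) by Theorem 11. Clearly (2) implies (3). Assume (3).

Let $B=(\bigotimes\Gamma)\multimap_\alpha A$. Let $V:{!B}$ be the closed value obtained by abstracting $M$ over the tuple of its variables and applying $\mathsf{lift}$. Define $V'$ from $N$ in the same way.

We recover $[\![M]\!]$ by uncurrying $\mathrm{force}\circ[\![V]\!]$. Moreover $[\![V]\!]$ lies in $\mathbf V_\flat$, so its entries at level $0$ are scalars, and it is determined by $J[\![V]\!]$. It therefore suffices to fix a point $m$ of $!B$ and show that the entries $\rho=(J[\![V]\!])_{*m}$ and $\rho'=(J[\![V']\!])_{*m}$ are equal.

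Let $\tau$ be a basic effect of $m$. By Lemmas 13 and 14, some test term $x{:}{!B}\vdash_{\mathsf d}K:I$ realises $\mathrm{get}^\circ_m$ for $\tau$. Let $\xi_1,\dots,\xi_k$ be its indeterminates. The terms $\mathsf{let}\ x=V\ \mathsf{in}\ K$ and $\mathsf{let}\ x=V'\ \mathsf{in}\ K$ denote power series $\varphi$ and $\varphi'$ with coefficients in $[0,\infty]$. Their top coefficients are $c\,(\tau\circ\rho)$ and $c\,(\tau\circ\rho')$, for the same $0<c<\infty$.

Choose a dyadic rational $\eta\in(0,1]$ with $k\eta\le1$. Substitute dyadic rationals $\vec x\in[0,\eta]^k$ for the indeterminates. Each choice in $K$ becomes a finite dyadic subdistribution. We can replace it by fair coins and $\mathsf{fail}$ without changing its denotation, and we obtain a finite context. By Remark 10, Theorem 11 and (3),

$$\varphi(\vec x)=\varphi'(\vec x)\le1 .$$

Taking $\vec x=(\eta,\dots,\eta)$ shows that both series have finite coefficients and converge absolutely on $[-\eta,\eta]^k$. They agree on a dense subset of $[0,\eta]^k$, so their coefficients are equal. Hence $\tau\circ\rho=\tau\circ\rho'<\infty$ for every basic effect $\tau$.

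Summing over the computational basis shows that $\rho$ and $\rho'$ have finite trace. They are therefore ordinary positive operators, diagonal at the bit ports. The projectors on basic vectors span the Hermitian operators that are diagonal at these ports. Hence $\rho=\rho'$. ∎

By (3), the model is fully abstract for every sublanguage that contains the finite contexts.

**Example 16.** A closed value of type $T\multimap_{\mathsf s}U$ denotes the subdistribution of the circuits that it generates. One of type $T\multimap_{\mathsf d}U$ denotes a single quantum operation. So $\lambda q.\mathsf H(\mathsf H\,q)$ and $\lambda q.q$ are different as static terms of type $\mathsf{qubit}\multimap_{\mathsf s}\mathsf{qubit}$. At type $\mathsf{qubit}\multimap_{\mathsf d}\mathsf{qubit}$ they are equivalent to each other and to teleportation by dynamic lifting, in all higher-order, recursive contexts.

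**Remark 17.** Each of the three operations used by the contexts has a visible role.

- Comparison of circuits is what separates the static terms of Example 16.
- The coin detects whether a function of type ${!\mathsf{bool}}\multimap_{\mathsf s}I$ tolerates two different answers from its argument.
- Assertions separate the dynamic terms $f\,q$ and $f\,(\mathsf H\,q)$, for $f:\mathsf{qubit}\multimap_{\mathsf s}I$. With trace-preserving gates alone, $f$ could only discard its input.

## 5 Conclusion

We have given one concrete model for boxing, dynamic lifting, recursion, recursive types and dependency on first-order data. It computes exactly the circuits that a program generates and the quantum operation that it performs. Its equality is contextual equivalence. The levels determine, at every type, which parts of a behaviour are observable as circuits and which only as quantum operations.

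The results have limits. Circuits are freely generated by gates, whereas [6] allows an arbitrary category of circuits. Types cannot depend on functions, as they can in [8]. For contexts without the operations of Remark 17, the model remains adequate, but we do not claim full abstraction. In particular, without the coin the static fragment is a deterministic higher-order language, and one meets the difficulties of full abstraction for PCF.

## References

1. N. Benton. A mixed linear and non-linear logic: proofs, terms and models. CSL 1994.
2. P. Clairambault, M. de Visme. Full abstraction for the quantum lambda-calculus. POPL 2020.
3. A. Colledan, U. Dal Lago. On dynamic lifting and effect typing in circuit description languages. arXiv:2202.07636.
4. D. de Carvalho. Execution time of λ-terms via denotational semantics and intersection types. *Math. Struct. Comput. Sci.*, 2018.
5. T. Ehrhard, C. Tasson, M. Pagani. Probabilistic coherence spaces are fully abstract for probabilistic PCF. POPL 2014.
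6. P. Fu, K. Kishida, N. J. Ross, P. Selinger. Proto-Quipper with dynamic lifting. POPL 2023. arXiv:2204.13041.
7. P. Fu, K. Kishida, N. J. Ross, P. Selinger. A biset-enriched categorical model for Proto-Quipper with dynamic lifting. QPL 2022. arXiv:2204.13039.
8. P. Fu, K. Kishida, P. Selinger. Linear dependent type theory for quantum programming languages. LICS 2020.
9. A. S. Green, P. L. Lumsdaine, N. J. Ross, P. Selinger, B. Valiron. Quipper: a scalable quantum programming language. PLDI 2013.
10. M. Hasegawa. Logical predicates for intuitionistic linear type theories. TLCA 1999.
11. G. M. Kelly, M. L. Laplaza. Coherence for compact closed categories. *J. Pure Appl. Algebra*, 1980.
12. J. Laird, G. Manzonetto, G. McCusker, M. Pagani. Weighted relational models of typed lambda-calculi. LICS 2013.
13. D. Lee, V. Perrelle, B. Valiron, Z. Xu. Concrete categorical model of a quantum circuit description language with measurement. FSTTCS 2021. arXiv:2110.02691.
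14. B. Lindenhovius, M. Mislove, V. Zamdzhiev. Enriching a linear/non-linear lambda calculus: a programming language for string diagrams. LICS 2018.
15. P.-A. Melliès, N. Tabareau, C. Tasson. An explicit formula for the free exponential modality of linear logic. ICALP 2009.
16. M. Pagani, P. Selinger, B. Valiron. Applying quantitative semantics to higher-order quantum computing. POPL 2014.
17. J. Paykin, R. Rand, S. Zdancewic. QWIRE: a core language for quantum circuits. POPL 2017.
18. M. Rennela, S. Staton. Classical control, quantum circuits and linear logic in enriched category theory. *Log. Methods Comput. Sci.*, 2020.
19. A. Rice, D. Leichtle, K. Worrall, R. I. Booth. Quantum orchestras: a concrete semantics for recursive hybrid programs. arXiv:2607.09605.
20. F. Rios, P. Selinger. A categorical model for a quantum circuit description language. QPL 2017.
21. K. Sakayori, A. Colledan, U. Dal Lago. On circuit description languages, indexed monads, and resource analysis. arXiv:2511.22419.
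22. C. Sano, P. Fu, R. Kavanagh, J. Paykin, B. Pientka. Staged hybrid quantum-classical programming. arXiv:2609.06743.
23. P. Selinger. A survey of graphical languages for monoidal categories. In *New Structures for Physics*, 2011.
24. T. Tsukada, K. Asada. Enriched presheaf model of Quantum FPC. POPL 2024. arXiv:2311.03117.
25. T. Tsukada, K. Asada, C.-H. L. Ong. Species, profunctors and Taylor expansion weighted by SMCC. LICS 2018.
26. H. Xi, F. Pfenning. Dependent types in practical programming. POPL 1999.

## A Diagrams

### A.1 Proof of Lemma 4

This is a standard gluing argument; see [10]. For a shape $X$ and a list of wires $\Delta$, define a set $R_X(\Delta)\subseteq\mathbf K(\Delta,X)$ as follows.

- If $X$ is $I$ or $w$, then $R_X(\Delta)=\mathbf M(\Delta,X)$.
- The set $R_{X\otimes Y}(\Delta)$ consists of the diagrams $(f\otimes g)\circ C$, where $C\in\mathbf M(\Delta,\Delta_1\Delta_2)$, $f\in R_X(\Delta_1)$ and $g\in R_Y(\Delta_2)$.
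- The set $R_{X\multimap Y}(\Delta)$ consists of the $f$ such that $\mathrm{ev}\circ(f\otimes g)\in R_Y(\Delta\Delta')$ for all $\Delta'$ and all $g\in R_X(\Delta')$.

By induction, each $R_X$ is closed under precomposition with circuits, and $R_T(\Delta)=\mathbf M(\Delta,T)$ for simple $T$.

Call $h:X\to Y$ *good* if $h\circ R_X(\Delta)\subseteq R_Y(\Delta)$ for all $\Delta$. Circuits are good. The symmetric monoidal isomorphisms and the evaluation maps are good, by closure under precomposition. Composites and tensors of good maps are good. So are their curryings, because

$$\mathrm{ev}\circ((\mathrm{curry}(h)\circ f)\otimes g)=h\circ(f\otimes g).$$

Hence every morphism of $\mathbf L$ is good. For $h\in\mathbf L(T,U)$ we get $h=h\circ\mathrm{id}\in R_U(T)=\mathbf M(T,U)$. The other inclusion holds by definition. ∎

### A.2 Proof of Lemma 5

Let $D$ have $s$ gates. Number the ports of $X$ by $j=1,\dots,k$, and put $n_j=2^j(s+1)$. Let $u$ be $\mathsf H$ on qubits and negation on bits.

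Define $c$ by placing a *marker* at each port $j$. The marker is $\mathsf{term}_0\circ u^{n_j}$ if the wire leaves the diagram there, and $u^{n_j}\circ\mathsf{init}_0$ if it enters.

Suppose that $c\circ D'$ and $c\circ D$ are isomorphic. Counting gates shows that $D'$ also has $s$ gates. In either closed circuit, call *chain* a maximal path of consecutive $u$-gates.

A chain contains at most $s$ gates that lie outside the markers. It also contains all the $u$-gates of at most two markers: an entering one at its start, and a leaving one at its end. So the integer part of its length divided by $s+1$ is $\sum2^j$, summed over the markers $j$ that it contains.

The lengths therefore identify the chain that contains marker $j$. That marker consists of the first $n_j$ gates of the chain with the preceding $\mathsf{init}_0$, or of the last $n_j$ gates with the following $\mathsf{term}_0$.

It follows that the isomorphism sends each marker to the marker with the same number. Deleting the markers leaves an isomorphism between $D'$ and $D$ that respects the ports. ∎
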